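\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\findem}{\hfill$\blacksquare$\par\medskip}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}

\title{A short proof of the Central Limit Theorem\\ for specular points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the variance asymptotics and the Central Limit
Theorem of Aza\"{\i}s, Le\'on and Wschebor for the number of specular points
of a Gaussian curve. Both follow from one exact formula for the distances
between pairs of specular points. The fourth moment hypothesis of the
original theorem is removed, one derivative less is required, and the limit
variance is shown to be positive. The formula also corrects the published
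value of this variance.
\end{abstract}

\section{Introduction}

A random curve lit by a point source shows an observer a random number of
bright spots, called specular points. Let the curve be the graph of a
stationary Gaussian process $\{W(x):x\in\R\}$. In the approximation of
Longuet-Higgins \cite{lh}, the specular points are the solutions of
$$
W'(x)=kx,
$$
where $k>0$ is small when the source and the observer are far above the
curve. Let $S$ be their total number.

For processes with a finite range of dependence, Aza\"{\i}s, Le\'on and
Wschebor (\cite{alw}, Theorems 7 and 8; \cite{alw2}, Theorems 1 and 2)
obtained that, as $k\to0$,
\begin{equation}\label{main}
\Var(S)=\frac{\theta}{k}+O(1),\qquad
\frac{S-\sqrt{2\lambda_4/\pi}\,/k}{\sqrt{\theta/k}}\Rightarrow N(0,1),
\end{equation}
where $\lambda_4=\Var(W''(0))$. Theirs is the only proof we know of. For the
variance, it uses a regression on $(W'(x),W'(y))$, an expansion of a
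non-centered absolute moment and a decomposition of the $(x,y)$ plane. For
the limit law, it uses blocks governed by two exponents, separate estimates
for two half-lines and an expansion of fourth moments. The boundedness of
these moments is an additional hypothesis, which is verified for smoother
processes (for example, with $\mathcal C^{11}$ paths).

Our proof rests on two observations.
\begin{itemize}
\item In the second order Rice formula, fix the distance between the two
points and integrate over their position $x$. The level $kx$ runs through the
whole line, so that one of the two conditionings disappears. This gives
$\Var(S)$ exactly, as a single integral.
\item Many points in a short interval produce many small gaps, and the same
formula shows that small gaps are rare. This bounds moments of order $5/2$,
which is enough for Lyapunov's theorem. No Rice formula of order greater than
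two is needed.
\end{itemize}

We use them 1) to prove (\ref{main}) for $\mathcal C^3$ paths with no moment
hypothesis, and 2) to prove that $\theta>0$, which is used without proof in
\cite{alw,alw2}. One change in the statement is unavoidable: \emph{the value
of $\theta$ printed in those papers is not correct in general}, and we prove
(\ref{main}) with the corrected value.

Section \ref{s:rice} recalls the Rice formulas, which together with
Lyapunov's theorem for independent variables are the only results we quote.
Section \ref{s:spec} contains the whole proof. Section \ref{s:const}, which
the proof does not use, gives examples in which the two values of $\theta$
differ.

\subsection*{Notation and hypotheses}

Throughout, $W$ is a centered stationary Gaussian process with
$\mathcal C^3$ paths and covariance $\Gamma$, with $\Gamma(0)>0$. It is
$\delta$-dependent: $\Gamma(z)=0$ for $|z|>\delta$. We put $X=W'$, whose
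covariance is $r=-\Gamma''$, and write $\lambda_2,\lambda_4,\lambda_6$ for
the variances of $X(0),X'(0),X''(0)$. These hypotheses imply
\begin{equation}\label{nondeg}
\lambda_2>0,\qquad \lambda_4>0,\qquad |r(z)|<\lambda_2\quad(z\neq0).
\end{equation}
Otherwise $W$ would be constant, or $X$ would be constant, or
$X(nz)=\pm X(0)$ for all $n$, contradicting the $\delta$-dependence.

The density of a random variable or vector $\xi$ is $p_\xi$. The densities of
$N(0,\lambda_2)$ and $N(0,2\lambda_2)$ are $p$ and $q$. We take $0<k<1$, and
$C$ denotes constants that depend only on $\Gamma$ and $\delta$.

\section{Rice formulas}\label{s:rice}

The following classical result can be found in \cite{aw}, Theorem 3.2.

\begin{theo}[Moments of order one and two]\label{t:rice}
Let $Y$ be a Gaussian process on $\R$, not necessarily centered, with
$\mathcal C^1$ paths, such that $(Y(x),Y(y))$ has a density for $x\ne y$. Put
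\begin{align*}
m(x)&=\E\big(|Y'(x)|\ \big|\ Y(x)=0\big)\,p_{Y(x)}(0),\\
A(x,y)&=\E\big(|Y'(x)Y'(y)|\ \big|\ Y(x)=Y(y)=0\big)\,p_{Y(x),Y(y)}(0,0).
\end{align*}
Then the number $N$ of zeros of $Y$ in an interval $I$ satisfies
$$
\E(N)=\int_I m(x)\,dx,\qquad
\E\big(N(N-1)\big)=\iint_{I\times I}A(x,y)\,dx\,dy.
$$
\end{theo}

By inclusion and exclusion, a finite symmetric measure on the plane is
determined by its values on the squares $I\times I$. Hence, when $A$ is
integrable, for every Borel function $f\geq0$,
\begin{equation}\label{ricef}
\E\sum_{x<y}f(y-x)=\int_0^\infty f(z)\int_\R A(x,x+z)\,dx\,dz,
\end{equation}
the sum being over pairs of zeros of $Y$.

\section{Specular points}\label{s:spec}

\subsection{Expectation and pairs of specular points}

By (\ref{nondeg}), Theorem \ref{t:rice} applies to $Y(x)=X(x)-kx$. Put
$G_k=\E|X'(0)-k|$, so that $G_0=\sqrt{2\lambda_4/\pi}$ and $|G_k-G_0|\le k$.
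Since $X(x)$ and $X'(x)$ are independent,
\begin{equation}\label{mean}
m(x)=G_k\,p(kx),\qquad \E(S)=\frac{G_k}{k}=\frac{G_0}{k}+O(1).
\end{equation}

For $z>0$ let $\Delta=X(z)-X(0)$ and define, allowing also $k=0$,
$$
F_k(z)=\E\big(|X'(0)-k|\,|X'(z)-k|\ \big|\ \Delta=kz\big)\,p_\Delta(kz).
$$
If $z>\delta$, the variables $X(0),X'(0),X(z),X'(z)$ are independent, so that
\begin{equation}\label{far}
F_k(z)=G_k^2\,q(kz),\qquad A(x,x+z)=m(x)\,m(x+z)\qquad(z>\delta).
\end{equation}
For small $z$ we use divided differences, a standard device in this subject
(see Cuzick \cite{cu}, and Ancona and Letendre \cite{al} for general results
on the repulsion of zeros).

\begin{lem}\label{l:pairs}
For $0<z\le\delta$,
\begin{equation}\label{near}
F_k(z)\le Cz,\qquad |F_k(z)-F_0(z)|\le Ckz.
\end{equation}
For every Borel function $f\ge0$, summing over pairs of specular points,
\begin{equation}\label{pairs}
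\E\sum_{x<y}f(y-x)=\frac1k\int_0^\infty f(z)F_k(z)\,dz.
\end{equation}
\end{lem}

\noindent\emph{Proof.}
Let $D=\Delta/z$. Its variance is positive, continuous in $z$, and tends to
$\lambda_4$ as $z\to0$. So it stays between two positive constants on
$(0,\delta]$. Taylor's formula gives $X'(0)=D+zU$ and $X'(z)=D+zV$, where
$$
U=-\int_0^1(1-t)X''(tz)\,dt,\qquad V=\int_0^1tX''(tz)\,dt
$$
have variances at most $\lambda_6$. Write $U=U_0+aD$ and $V=V_0+bD$, with
$(U_0,V_0)$ independent of $D$. Then $a$, $b$, $\Var(U_0)$ and $\Var(V_0)$
are bounded on $(0,\delta]$. Since $p_\Delta(kz)=p_D(k)/z$,
$$
F_k(z)=z\cdot\E\big|(U_0+ak)(V_0+bk)\big|\cdot p_D(k).
$$
The last two factors are bounded and Lipschitz in $k\in[0,1]$, uniformly in
$z$. This proves (\ref{near}).

Next, by stationarity and the change of variable $u=kx$, for every $z>0$,
\begin{align*}
\int_\R A(x,x+z)\,dx
&=\frac1k\int_\R\E\big(|X'(0)-k|\,|X'(z)-k|\ \big|\ X(0)=u,\ \Delta=kz\big)\\
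&\hspace{4cm}\times p_{X(0),\Delta}(u,kz)\,du\ =\ \frac{F_k(z)}{k}.
\end{align*}
By (\ref{far}) and (\ref{near}), $A$ is therefore integrable, and
(\ref{ricef}) gives (\ref{pairs}).
\findem

For $j\in\Z$, let $N_j$ be the number of specular points in
$I_j=[j\delta,(j+1)\delta)$. The convexity inequality in the next proof is
the usual lower bound for the Riesz energy of points on a segment.

\begin{lem}\label{l:mom}
$\displaystyle\sum_{j\in\Z}\E\big(N_j^{5/2}\big)\le C/k$.
\end{lem}

\noindent\emph{Proof.}
Suppose that $N_j=n+1\ge2$. The gaps $g_1,\dots,g_n$ between consecutive
specular points of $I_j$ add up to at most $\delta$, so by Jensen's
inequality
$$
\sum_{i=1}^n g_i^{-3/2}\ \ge\ n\,(\delta/n)^{-3/2}\ \ge\
\delta^{-3/2}(N_j/2)^{5/2}.
$$
If $N_j\le1$, then $N_j^{5/2}=N_j$. Hence
$$
\sum_jN_j^{5/2}\le S+C\sum_{x<y\le x+\delta}(y-x)^{-3/2}.
$$
By (\ref{mean}) and Lemma \ref{l:pairs}, the expectation of the right-hand
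side is at most $\frac Ck\big(1+\int_0^\delta z^{-1/2}dz\big)$.
\findem

\subsection{Variance}

Recall that two standard normal variables $\xi,\eta$ which are jointly
Gaussian with correlation $\tau$ satisfy
$\E|\xi\eta|=H(\tau):=\frac2\pi\big(\sqrt{1-\tau^2}+\tau\arcsin\tau\big)$.
Both $X'(0)$ and $X'(z)$ have covariance $\Gamma'''(z)$ with $\Delta$, and
$\Var(\Delta)=2(\lambda_2+\Gamma''(z))$. So, given $\Delta=0$, they are
centered, with common variance $s^2(z)$ and correlation $\tau(z)$, where
\begin{equation}\label{stau}
s^2=\lambda_4-\frac{(\Gamma''')^2}{2(\lambda_2+\Gamma'')},\qquad
s^2\tau=\Gamma^{(4)}-\frac{(\Gamma''')^2}{2(\lambda_2+\Gamma'')}.
\end{equation}
Thus $F_0=s^2H(\tau)/\sqrt{4\pi(\lambda_2+\Gamma'')}$, read as $0$ if $s=0$.

\begin{theo}\label{t:var}
Let $W$ be a non-zero, centered, stationary, $\delta$-dependent Gaussian
process with $\mathcal C^3$ paths. Then
\begin{equation}\label{exact}
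k\Var(S)=G_k+2\int_0^\delta\big[F_k(z)-G_k^2\,q(kz)\big]\,dz.
\end{equation}
As $k\to0$ one has $\Var(S)=\theta/k+O(1)$, where
\begin{equation}\label{theta}
\theta=\frac J{\sqrt2}+\sqrt{\frac{2\lambda_4}\pi}
-\frac{2\delta\lambda_4}{\sqrt{\pi^3\lambda_2}},\qquad
J=\int_{-\delta}^{\delta}
\frac{s^2(z)H(\tau(z))}{\sqrt{2\pi(\lambda_2+\Gamma''(z))}}\,dz.
\end{equation}
Moreover, $\theta>0$.
\end{theo}

\noindent\textbf{Remarks.}
\begin{itemize}
\item By (\ref{mean}), the coefficient of variation of $S$ is equivalent to
$\sqrt{\theta k}/G_0$.
\item Formula (\ref{theta}) has the same form as the one in \cite{alw,alw2}.
The difference is that $s^2$ and $\tau$ are computed given $X(z)=X(0)$, and
not given $X(z)=X(0)=0$.
\item Another expression for the variance, as a series, follows from the
Hermite expansion of Kratz and Le\'on \cite{kl}.
\end{itemize}

\noindent\emph{Proof of the Theorem.}
By (\ref{pairs}) with $f=1$ and by (\ref{mean}),
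$$
\E\big(S(S-1)\big)=\frac2k\int_0^\infty F_k(z)\,dz,\qquad
[\E(S)]^2=\frac2k\int_0^\infty G_k^2\,q(kz)\,dz.
$$
The integrands agree for $z>\delta$. Subtracting and adding $\E(S)$ gives
(\ref{exact}). By (\ref{near}), the right-hand side of (\ref{exact}) differs
by $O(k)$ from its value at $k=0$, which is (\ref{theta}).

To prove that $\theta>0$ we look far from the origin, where specular points
are sparse. Fix $u>0$ such that $(G_0+1)p(u)\le1/(4\delta)$. Let $I_j$ be the
interval that contains $u/k$, and let $B$ be the half-line to its right, so
that $m\le1/(4\delta)$ on $B$. Write $S=S_-+N_j+S_+$, where $S_+$ counts the
points in $B$. Using $A\ge0$ and (\ref{far}),
$$
\Var(S_+)\ \ge\ \int_Bm(x)\,dx
-\iint_{B^2\cap\{|x-y|\le\delta\}}m(x)m(y)\,dx\,dy
\ \ge\ \frac12\int_Bm(x)\,dx.
$$
The variables $S_-$ and $S_+$ are independent, and Lemma \ref{l:mom} gives
$k\Var(N_j)\le k\,(C/k)^{4/5}\to0$. Therefore
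$$
\theta=\lim_{k\to0}k\Var(S_-+S_+)\ \ge\ \lim_{k\to0}\frac k2\int_Bm(x)\,dx
=\frac{G_0}2\int_u^\infty p(v)\,dv>0.
$$
\findem

\subsection{Central Limit Theorem}

\begin{theo}\label{t:clt}
Under the hypotheses of Theorem \ref{t:var}, as $k\to0$,
$$
\frac{S-\sqrt{2\lambda_4/\pi}\,/k}{\sqrt{\theta/k}}\Rightarrow N(0,1)
\quad\text{in distribution.}
$$
\end{theo}

\noindent\textbf{Remark.}
Given Lemma \ref{l:mom} and Theorem \ref{t:var}, one could conclude with a
limit theorem for $m$-dependent arrays (Orey \cite{or}, Janson \cite{ja}). We
give the direct argument, which is Bernstein's method of blocks, as in
\cite{hr} and \cite{alw}.

\medskip
\noindent\emph{Proof of the Theorem.}
Put $\xi_j=N_j-\E(N_j)$. Since the $N_j$ are integers, Lemma \ref{l:mom}
gives
$$
\sum_j\E(\xi_j^2)\le C/k,\qquad \sum_j\E|\xi_j|^{5/2}\le C/k.
$$
All the series below converge in $L^2$, because $\sum_j|\xi_j|\le S+\E(S)$.

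\smallskip
\textbf{Step 1.} Let $\ell=\lceil k^{-1/12}\rceil\ge2$. Among the $\ell$
residue classes modulo $\ell$ there is one, say $\mathcal J$, for which
$\sum_{j\in\mathcal J}\E(\xi_j^2)\le C/(k\ell)$. Its complement consists of
blocks of $\ell-1$ consecutive integers. Denoting by $T_i$ the sums of the
$\xi_j$ over these blocks,
$$
S-\E(S)=R+\sum_iT_i,\qquad R=\sum_{j\in\mathcal J}\xi_j.
$$
By $\delta$-dependence the terms of $R$ are independent, and so are the
$T_i$. Hence $k\,\E(R^2)\le C/\ell\to0$, and Theorem \ref{t:var} gives
$k\sum_i\E(T_i^2)\to\theta>0$.

\smallskip
\textbf{Step 2.} By H\"older's inequality,
$$
\sum_i\E\big|\sqrt k\,T_i\big|^{5/2}
\le k^{5/4}\,\ell^{3/2}\sum_j\E|\xi_j|^{5/2}\le Ck^{1/8}\to0.
$$
Lyapunov's theorem (\cite{bi}, Theorem 27.3) says that sums of independent
centered variables converge in distribution to $N(0,\theta)$ if their
variances tend to $\theta$ and the sums of the absolute moments of some fixed
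order greater than $2$ tend to $0$. It applies to series as well, by
discarding a tail whose variance tends to $0$. So
$\sqrt k\sum_iT_i\Rightarrow N(0,\theta)$, and Step 1 and (\ref{mean}) finish
the proof.
\findem

\section{Comparison with the published constant}\label{s:const}

Let $\theta^*$ be the constant printed in \cite{alw,alw2}. It is given by
(\ref{theta}) with $s^2,\tau$ replaced by $\sigma^2,\rho$, where
$$
\sigma^2=\lambda_4-\frac{\lambda_2(r')^2}{\lambda_2^2-r^2},\qquad
\sigma^2\rho=-r''-\frac{r\,(r')^2}{\lambda_2^2-r^2}.
$$
These are the variance and the covariance of $X'(0),X'(z)$ given
$X(0)=X(z)=0$. The discrepancy comes from the remainder called $R_2$ in those
papers, which is discarded there. It involves conditional means of size $kx$,
and $kx$ is of order one where most specular points lie.

\begin{prop}
There exist processes with $\mathcal C^\infty$ paths which satisfy the
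hypotheses of Theorem \ref{t:var} and for which $\theta>\theta^*$.
\end{prop}

For these processes both assertions in (\ref{main}) fail with $\theta^*$ in
place of $\theta$, by Theorems \ref{t:var} and \ref{t:clt}.

\medskip
\noindent\emph{Proof.}
Write $X'(0)X'(z)=P^2-Q^2$, with $P=\frac12(X'(z)+X'(0))$ and
$Q=\frac12(X'(z)-X'(0))$. The pairs $(P,\Delta)$ and $(Q,X(0)+X(z))$ are
uncorrelated, hence independent. Put
$$
\alpha=\frac{\lambda_4-r''}2-\frac{(r')^2}{2(\lambda_2-r)},\qquad
\beta=\frac{\lambda_4+r''}2,\qquad
\gamma=\frac{(r')^2}{2(\lambda_2+r)}.
$$
Given $\Delta=0$, the variables $P,Q$ are independent and centered, with
variances $\alpha,\beta$. Given $X(0)=X(z)=0$, the same holds with variances
$\alpha,\beta-\gamma$. Let $\Psi(a,b)=\E|a\xi^2-b\eta^2|$, with $\xi,\eta$
independent standard normal. Then
\begin{equation}\label{diff}
\theta-\theta^*=\int_0^\delta
\frac{\Psi(\alpha,\beta)-\Psi(\alpha,\beta-\gamma)}
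{\sqrt{\pi(\lambda_2-r)}}\,dz.
\end{equation}
For $b>0$, the derivative
$\partial_b\Psi=\E\big[\eta^2\sgn(b\eta^2-a\xi^2)\big]$ lies in $[-1,1]$. It
is a continuous function of $a/b$, equal to
$\frac12\E|\eta^2-\xi^2|=2/\pi$ when $a=b$. In particular, the integrand in
(\ref{diff}) is bounded in absolute value by
\begin{equation}\label{w}
w:=\frac{\gamma}{\sqrt{\pi(\lambda_2-r)}}
\le\frac{\lambda_4}{\sqrt{2\pi\lambda_2}},
\end{equation}
where the inequality follows from $\sigma^2\ge0$.

Now fix a process $W$ that satisfies our hypotheses and has
$\mathcal C^\infty$ paths, for instance white noise convolved with a smooth
bump function. Let $\widetilde W$ be an independent copy, and apply
(\ref{diff}) to the $\delta$-dependent process
$$
W_n(x)=W(x)+n^{-5}\,\widetilde W(n^3x).
$$
We mark the quantities attached to $W_n$ by an index $n$. Thus
$\lambda_{2,n}=(1+n^{-4})\lambda_2$ and $\lambda_{4,n}=(1+n^2)\lambda_4$. By
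(\ref{w}), the interval $(0,\delta n^{-3}]$ contributes $O(1/n)$ to the
integral. For $z>\delta n^{-3}$ we have $r_n(z)=r(z)$, and so
$w_n(z)\le w(z)$. For fixed $z>0$, $\gamma_n\to\gamma$ and $w_n\to w$, while
$\alpha_n$ and $\beta_n$ are both equivalent to $n^2\lambda_4/2$. The
integrand therefore tends to $2w(z)/\pi$, and by dominated convergence
$$
\theta_n-\theta_n^*\to\frac2\pi\int_0^\delta w(z)\,dz.
$$
The limit is positive, because $r$ is not constant on $[0,\delta]$.
\findem

\end{document}
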